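\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\wD}{\widetilde{\Delta}}
\newcommand{\wE}{\widetilde{\mathcal{E}}}
\newcommand{\wt}{\widetilde{\tau}}
\newcommand{\wo}{\widetilde{\omega}}

\begin{document}

\title{The Total CR $Q$-Curvature as a Residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Marugame's theorem that the CR $Q$-curvature of a compact strictly pseudoconvex CR manifold has integral zero. The proof needs neither a complex filling nor an asymptotic solution of a Poisson equation, and it works in every dimension and every signature of the Levi form. The same method gives the formal self-adjointness of the $P'$-operator, the invariance of the total $Q'$-curvature, and Takeuchi's cohomological formula in this generality.
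\end{abstract}

\maketitle

\section{Introduction}

Branson's $Q$-curvature \cite{Branson} is a local invariant of an even dimensional Riemannian metric whose integral depends only on the conformal class. Fefferman and Hirachi \cite{FH} carried it over to CR geometry. Let $M$ be a compact CR manifold of dimension $2n+1\ge3$, without boundary, with nondegenerate Levi form and a global contact form $\theta$. The other contact forms we consider are the multiples $e^\Upsilon\theta$. Each contact form determines a density $Q$ of weight $-n-1$, and the total CR $Q$-curvature
\[
\overline Q=\int_M Q
\]
is a CR invariant. It was found to be zero in dimension three and for pseudo-Einstein manifolds \cite{FH}, and later for Sasakian manifolds \cite{AH}. Marugame \cite[Theorem~1.1]{Marugame} then showed that it is zero whenever $M$ is strictly pseudoconvex. Our aim is a simpler proof of his theorem. Positivity of the Levi form plays no role in it, so we state the result as follows.

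\begin{Theorem}\label{thm-Q}
Every compact nondegenerate CR manifold, and in particular every compact strictly pseudoconvex one, satisfies $\overline Q=0$.
\end{Theorem}

The proof in \cite{Marugame} treats $n=1$ by an explicit formula and has three steps for $n\ge2$. First, $M$ is filled by a complex manifold, using \cite{BdM,HL} and resolution of singularities. Second, $\overline Q$ is identified with the logarithmic coefficient in a volume expansion, as in \cite{Seshadri}. This uses a special defining function, the independence of the coefficient from the defining function, and an asymptotic solution of a Poisson equation with logarithmic terms. Third, the coefficient is shown to vanish by Stokes' theorem. Takeuchi's later argument \cite{Takeuchi}, which recovers the theorem for $n\ge2$, also rests on the filling and on the logarithmic solution.

We dispense with the first two steps and start from the definition of $Q$ by a power of the ambient Laplacian. The Leibniz rule removes the Laplacians one at a time and leaves
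\[
\overline Q=(-1)^n(n!)^2\Res(\alpha\wedge\omega^n).
\]
Here $\alpha$ is a closed $2$-form without pole, $\omega$ differs from $\alpha$ by an exact form with a pole along $M$, and $\Res$ is the integral over $M$ of a Laurent coefficient. The residue is therefore that of $\alpha^{n+1}$, which is zero. This last observation is Marugame's third step, applied to $\alpha\wedge\omega^n$ in place of the volume form. The Leibniz identity we use is the commutation relation of Graham--Jenne--Mason--Sparling \cite{GJMS}. Case--Khaitan--Lin--Tyrrell--Yuan \cite{CKLTY} similarly reduce powers of the ambient Laplacian modulo divergences, in order to compute renormalized integrals on Poincar\'e--Einstein manifolds.

The method also applies to the secondary objects of Case--Yang \cite{CY} and Hirachi \cite{Hirachi}. A pseudo-Einstein contact form determines an operator $P'$ on the space $\mathcal P$ of CR pluriharmonic functions and a density $Q'$. For strictly pseudoconvex $M$, the next two theorems are \cite[Theorems~1.2 and~1.3]{Marugame}; they had been proved earlier in dimensions three and five \cite{CG,CY} and for boundaries of Stein manifolds \cite{Hirachi}.

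\begin{Theorem}\label{thm-P}
For a pseudo-Einstein contact form on a compact nondegenerate CR manifold,
\[
\int_M f_1P'f_2=\int_M f_2P'f_1,\qquad f_1,f_2\in\mathcal P.
\]
\end{Theorem}

\begin{Theorem}\label{thm-Qprime}
On a compact nondegenerate CR manifold, all pseudo-Einstein contact forms give the same value of $\int_MQ'$.
\end{Theorem}

Finally, for $f\in\mathcal P$ let $d^c_{\rm CR}f$ be the closed $1$-form that equals $\frac12dv$ wherever $v$ is real and $f+iv$ is a CR function.

\begin{Theorem}\label{thm-coh}
On a compact nondegenerate CR manifold, every $f\in\mathcal P$ satisfies
\[
\int_M fQ=n(n!)^2\Big(\frac{2\pi}{n+2}\Big)^n
\big\langle[d^c_{\rm CR}f]\cup c_1(T^{1,0}M)^n,[M]\big\rangle .
\]
\end{Theorem}

This formula is due to Takeuchi \cite{Takeuchi3,Takeuchi} in the strictly pseudoconvex case and to Case \cite{Case} in dimension five. Whether it holds in general is asked in \cite[Section~1]{Takeuchi}.

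\section{Proof of Theorem \ref{thm-Q}}

We begin with the setting and the definition of $Q$; see \cite{FH,Hirachi} for background.

Only Taylor series along $M$ will matter, so we work on a formal collar $X=M\times\mathbb R$. A \emph{form on $X$} is a formal Laurent series
\begin{equation}\label{series}
\eta=\sum_{j\ge j_0}t^j(a_j+dt\wedge b_j),
\end{equation}
where $a_j$, $b_j$ are smooth forms on $M$. It is \emph{regular} if no negative power of $t$ occurs.

The collar has a formal complex structure (cf.\ \cite{BH} for $n=1$). Let $T$ be the Reeb field of $\theta$. Given a local complex form $\varphi$ on $M$, pull it back by $(x,s)\mapsto\exp(sT)x$, expand in $s$, and put $s=it$. This gives a regular form $\varphi^\natural$, and $\natural$ commutes with $d$ and $\wedge$. If $\theta,\theta^1,\dots,\theta^n$ is a frame of $(T^{0,1}M)^\perp$ with $\theta^a(T)=0$, then
\[
\theta^\natural=\theta+i\,dt+O(t),\qquad(\theta^a)^\natural=\theta^a+O(t).
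\]
These forms and their conjugates make up a coframe, and we declare them to span the $(1,0)$-forms. The structure is integrable, because $\natural$ preserves the relations $d\theta\equiv d\theta^a\equiv0$ modulo $\theta,\theta^1,\dots,\theta^n$. By the formal Frobenius theorem, $M\subset X$ thus agrees with a real hypersurface in $\mathbb C^{n+1}$ to any order at any given point. Since $Q$, $P'$ and $Q'$ depend pointwise on finite jets, their usual ambient formulas apply on $X$, and pointwise identities may be checked in holomorphic coordinates.

We use the convention $d^c=\frac i2(\partial-\overline\partial)$, so that $dd^c=-i\partial\overline\partial$. The $(1,1)$-part of $du\wedge d^cv$ is symmetric in $u$ and $v$. Hence, for each $(n,n)$-form $\Psi$ on $X$,
\begin{equation}\label{sym}
du\wedge d^cv\wedge\Psi=dv\wedge d^cu\wedge\Psi .
\end{equation}

The ambient space $\widetilde X$ is the canonical bundle $K_X$ without its zero section. Writing its points as $(z^0)^{n+2}dz^1\wedge\dots\wedge dz^{n+1}$ gives local coordinates $(z^I)=(z^0,z)$. Let $\wE(w)$ be the space of functions on $\widetilde X$ of the local form $|z^0|^{2w}a(z)$ with $a$ regular. Elements of $\wE(0)$ are regular functions on $X$. Fefferman's algorithm \cite{Fefferman}, which consists of finitely many differentiations and algebraic operations, produces $\br=|z^0|^2r(z)\in\wE(1)$ such that $r$ is a defining function of $M$ and
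\[
\det\begin{pmatrix}r&r_{\overline k}\\ r_j&r_{j\overline k}\end{pmatrix}=\pm1+O(r^{n+2}).
\]
The ambient metric has K\"ahler form $\wo=dd^c\br$. We shall use its nondegeneracy, but no other consequence of this equation. Its trace on $(1,1)$-forms and its Laplacian are given by
\begin{equation}\label{def-tr}
(\tr\beta)\,\wo^{n+2}=(n+2)\,\beta\wedge\wo^{n+1},\qquad
\wD=\tr dd^c=\br^{I\overline J}\partial_I\partial_{\overline J},
\end{equation}
where $(\br^{I\overline J})$ is the inverse of the complex Hessian $(\br_{I\overline J})$. The operator $\wD$ maps $\wE(w)$ to $\wE(w-1)$.

Given a contact form $\theta$, take a defining function $\rho$ of $M$ such that $\vartheta:=d^c\rho$ restricts to $\theta$. Write $\br=\wt\rho$ with $\wt\in\wE(1)$, the sign of $\br$ being chosen so that $\wt>0$. The integral of $h\in\wE(-n-1)$ and the CR $Q$-curvature are
\[
\int_Mh:=\int_M\wt^{\,n+1}h\;\theta\wedge(d\theta)^n,\qquad
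Q:=-\wD^{n+1}\log\wt\,\big|_{\br=0}.
\]
The integral does not depend on $\theta$. The sign of $Q$ is that of \cite{Hirachi,Takeuchi} and is opposite to that of \cite{Marugame}.

As $\log|z^0|^2$ is pluriharmonic, $\omega:=dd^c\log\br$ and $\alpha:=dd^c\log\wt$ are closed $(1,1)$-forms on $X$. The form $\alpha$ is regular, and
\begin{equation}\label{omega}
\omega=\alpha+d(\vartheta/\rho).
\end{equation}

We need two standard pointwise identities. The first is
\begin{equation}\label{trace}
(\br\tr\beta)\,\omega^{n+1}=(n+1)\,\beta\wedge\omega^n
\qquad\text{for $(1,1)$-forms $\beta$ on $X$}.
\end{equation}
To see it, substitute $\wo=\br(\omega+\sigma)$, where $\sigma=\br^{-2}d\br\wedge d^c\br$, into \eqref{def-tr}. Since $\sigma^2=0$ and $\dim_{\mathbb C}X=n+1$, only the terms linear in $\sigma$ survive. We may cancel $\sigma$, as it is an area form on each fiber, and \eqref{trace} follows. The second identity is
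\begin{equation}\label{leibniz}
\wD(\br^ku)=\br^k\wD u+k(n+1-k)\br^{k-1}u\qquad\text{for }u\in\wE(-k).
\end{equation}
Indeed, let $Z=z^0\partial/\partial z^0$. Differentiating $Z\br=\br$ gives $\br^{I\overline J}\br_{\overline J}\,\partial_I=Z$. Thus $\wD\br^k=k(n+1+k)\br^{k-1}$, and the cross term in the Leibniz rule is $k\br^{k-1}(Z+\overline Z)u=-2k^2\br^{k-1}u$.

Now define the \emph{residue} of a form of top degree on $X$ by
\[
\Res\sum_jt^j\,dt\wedge b_j:=\int_Mb_{-1}.
\]
Regular forms have residue zero. So do exact forms: for $\eta$ as in \eqref{series}, the coefficient of $t^{-1}dt$ in $d\eta$ is $-db_{-1}$, whose integral over $M$ vanishes. Also, since $d\rho/\rho-dt/t$ is regular,
\begin{equation}\label{simple}
\Res\big(\rho^{-1}d\rho\wedge\psi\big)=\int_M\psi\qquad\text{for regular }\psi.
\end{equation}

All four theorems come from the following lemma. Theorem~\ref{thm-Q} needs only the case $f=1$.

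\begin{Lemma}\label{key}
If $h\in\wE(-1)$, and $f\in\wE(0)$ satisfies $dd^cf=0$, then
\[
\int_Mf\,\wD^nh=\frac{(-1)^{n+1}(n!)^2}{n+1}\Res\big(f\br h\,\omega^{n+1}\big).
\]
\end{Lemma}

\begin{proof}
Put $F_k=\br^k\wD^{k-1}h\in\wE(0)$ and $R_k=\Res(fF_k\,\omega^{n+1})$. By \eqref{leibniz},
\[
\br\wD F_k=F_{k+1}+k(n+1-k)F_k .
\]
By \eqref{trace} and \eqref{sym}, the left-hand side becomes exact when multiplied by $f\omega^{n+1}$:
\[
f(\br\wD F_k)\,\omega^{n+1}=(n+1)f\,dd^cF_k\wedge\omega^n
=(n+1)\,d\big((f\,d^cF_k-F_k\,d^cf)\wedge\omega^n\big).
\]
Hence $R_{k+1}=-k(n+1-k)R_k$, and so $R_{n+1}=(-1)^n(n!)^2R_1$.

It remains to evaluate $R_{n+1}$. By \eqref{omega} we have $\rho\omega=d\vartheta+\rho\alpha-\rho^{-1}d\rho\wedge\vartheta$, so
\[
(\rho\omega)^{n+1}=-(n+1)\rho^{-1}d\rho\wedge\vartheta\wedge(d\vartheta)^n+(\text{regular}).
\]
As $F_{n+1}=\rho^{n+1}\wt^{\,n+1}\wD^nh$, formula \eqref{simple} gives $R_{n+1}=-(n+1)\int_Mf\,\wD^nh$.
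\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Q}]
Apply Lemma~\ref{key} to $h=\wD\log\wt=\tr\alpha\in\wE(-1)$. By \eqref{trace}, the result is
\begin{equation}\label{Q-res}
\int_MfQ=(-1)^n(n!)^2\Res(f\alpha\wedge\omega^n).
\end{equation}
Since $\alpha$ and $\omega$ are closed, \eqref{omega} gives
\begin{equation}\label{exact}
\alpha\wedge\omega^n=\alpha^{n+1}+d\big(\rho^{-1}\vartheta\wedge S\big),\qquad
S:=\sum_{j=0}^{n-1}\omega^j\wedge\alpha^{n-j}.
\end{equation}
The first term is regular and the second is exact, so neither has a residue. Taking $f=1$ in \eqref{Q-res}, we conclude that $\overline Q=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-P}}

We first extend the data to $X$. A function $f\in\mathcal P$ is locally the real part of a CR function $\phi$, which is unique up to an imaginary constant. Since $\phi^\natural$ is holomorphic, the functions $\operatorname{Re}\phi^\natural$ patch to an extension, again written $f$, with $dd^cf=0$.

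A contact form is \emph{pseudo-Einstein} if $K_X|_M$ has local sections $\zeta$ that are closed as forms on $M$ and satisfy $\wt(\zeta)=1$; see \cite{Hirachi,Lee}. Such a $\zeta$ is unique up to a constant of modulus one, and $\zeta^\natural$ is a holomorphic section of $K_X$. We may therefore choose $\wt$, and with it $\rho=\br/\wt$, by requiring $\wt(\zeta^\natural)=1$. Then $\alpha=dd^c\log\wt=0$. With these extensions, the definitions of \cite{Hirachi} read
\[
P'f=-\wD^{n+1}(f\log\wt)\big|_{\br=0},\qquad
Q'=\wD^{n+1}(\log\wt)^2\big|_{\br=0}.
\]

\begin{proof}[Proof of Theorem \ref{thm-P}]
As $f_2$ and $\log\wt$ are pluriharmonic and $\wt=\br/\rho$,
\begin{align*}
dd^c(f_2\log\wt)&=df_2\wedge d^c\log\wt+d\log\wt\wedge d^cf_2\\
&=\br^{-1}(df_2\wedge d^c\br+d\br\wedge d^cf_2)-\rho^{-1}(df_2\wedge d^c\rho+d\rho\wedge d^cf_2).
\end{align*}
The first line is regular and invariant under dilations of the fibers, so its trace $h=\wD(f_2\log\wt)$ lies in $\wE(-1)$. In the second line, the first bracket has trace $(Z+\overline Z)f_2=0$. Hence \eqref{trace}, \eqref{sym} and $\omega=d(\vartheta/\rho)$ give
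\[
\br h\,\omega^{n+1}=-2(n+1)\rho^{-1}d\rho\wedge d^cf_2\wedge\omega^n
=\frac{2(n+1)}n\,d\big(\rho^{-n}d^cf_2\wedge(d\vartheta)^n\big).
\]
We apply Lemma~\ref{key} with $f=f_1$ and integrate by parts under $\Res$:
\[
\int_Mf_1P'f_2=\frac{2(-1)^{n+1}(n!)^2}{n}
\Res\big(\rho^{-n}df_1\wedge d^cf_2\wedge(d\vartheta)^n\big).
\]
Since $d\vartheta=dd^c\rho$ has type $(1,1)$, the right-hand side is symmetric in $f_1$ and $f_2$ by \eqref{sym}.
\end{proof}

\section{Proof of Theorem \ref{thm-Qprime}}

As in \cite{Hirachi,Marugame}, the invariance is a consequence of self-adjointness.

\begin{proof}[Proof of Theorem \ref{thm-Qprime}]
Let $\wt_1$, $\wt_2$ be chosen as in Section~3 for two pseudo-Einstein contact forms, and let $P'_j$, $Q'_j$ be the associated objects. The function $\Upsilon=\log(\wt_1/\wt_2)\in\wE(0)$ is pluriharmonic, and
\[
(\log\wt_2)^2-(\log\wt_1)^2=-\Upsilon\log\wt_1-\Upsilon\log\wt_2 .
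\]
Applying $\wD^{n+1}$ gives $Q'_2-Q'_1=P'_1\Upsilon+P'_2\Upsilon$. Since $P'_j1=0$, both terms on the right integrate to zero by Theorem~\ref{thm-P}.
\end{proof}

\section{Proof of Theorem \ref{thm-coh}}

We return to an arbitrary contact form and extend $f\in\mathcal P$ as in Section~3. By the Cauchy--Riemann equations, $-d^cf$ restricts to $d^c_{\rm CR}f$ on $M$. Moreover, $\wt^{\,n+2}$ is the squared norm of a hermitian metric on $K_X$, and $T^{1,0}X|_M$ is the sum of $T^{1,0}M$ and a trivial line bundle. Hence the restriction of $-\alpha$ to $M$ represents $\frac{2\pi}{n+2}c_1(T^{1,0}M)$.

\begin{proof}[Proof of Theorem \ref{thm-coh}]
By \eqref{exact}, integration by parts, and \eqref{sym},
\[
\Res(f\alpha\wedge\omega^n)=-\Res\big(\rho^{-1}df\wedge\vartheta\wedge S\big)
=-\Res\big(\rho^{-1}d\rho\wedge d^cf\wedge S\big).
\]
Modulo $d\rho$ we have $\omega\equiv\alpha+\rho^{-1}d\vartheta$. Thus $S$ is congruent to $n\alpha^n$ plus constant multiples of $\rho^{-k}(d\vartheta)^k\wedge\alpha^{n-k}$ with $k\ge1$. The latter terms contribute no residue, because $\rho^{-k-1}d\rho$ is exact and $d^cf\wedge(d\vartheta)^k\wedge\alpha^{n-k}$ is closed. Now \eqref{simple} and \eqref{Q-res} give
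\[
\int_MfQ=n(n!)^2\int_M(-d^cf)\wedge(-\alpha)^n,
\]
which is the stated formula.
\end{proof}

\end{document}
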